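\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{How Far the Hyperbolic Ride Goes:\\ Optimal Geometric Suppression of Axion Isocurvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A curved Peccei--Quinn (PQ) field space can reconcile QCD axion dark matter with high-scale inflation while leaving the symmetry exact. This is known for particular metrics and radial histories. We determine how much suppression is possible for all of them. For any number of scalars with any $U(1)$-invariant metric and potential, we prove that the linear isocurvature spectrum sets a lower bound on a time average $\bar f$ of the effective decay constant. No slow-roll or weak-mixing approximation is made. For diagonal metrics the bound is an identity, which reconstructs the decay constant exactly from the spectrum. Keeping the spectrum below the Planck level across the CMB band requires $\bar f\geq0.76f_0$, where $f_0=3.6\times10^4H_{\rm inf}/\theta_i$, and we construct a model with $\bar f\simeq1.05f_0$. At $H_{\rm inf}=10^{13}\,$GeV, a sub-Planckian $\bar f$ is therefore possible up to $f_a=1.8\times10^{13}\,$GeV and impossible above $3.2\times10^{13}\,$GeV. The model is a spectator on a hyperbolic cusp. It extends the spectator mechanism from $f_a\sim10^{14}$--$10^{16}\,$GeV down to $f_a\simeq7\times10^{11}\,$GeV, where $\theta_i$ is untuned, and its radial field relaxes monotonically during inflation.
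\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The QCD axion removes the strong-CP problem \cite{PQ,WW}, and its misalignment energy can supply the dark matter (DM) \cite{misalign}. If the PQ symmetry is spontaneously broken during inflation, the misalignment angle $\theta_i$ carries quantum fluctuations that later appear as DM isocurvature. The CMB shows no such component \cite{Planck,Petretti}. For a constant decay constant $f_a$, this excludes every inflationary scale $H_{\rm inf}$ at which tensor modes could be observed.

Three groups of remedies are relevant here. (i) \emph{A temporary potential}: the axion is made heavy during inflation, so that its shift symmetry is absent at that time \cite{heavy}. (ii) \emph{A displaced radial field}: the decay constant is larger during inflation than today \cite{Linde}, and the spectrum is blue if it is already decreasing \cite{KK,KT,LVY}. The return to the vacuum can cause parametric resonance \cite{resonance}. This can be avoided by a gentle relaxation \cite{GR}, or by an intermediate vacuum reached through a coupling to the inflaton \cite{LS}. (iii) \emph{Field-space geometry}: Tadepalli \cite{Tadepalli} showed that a hyperbolic metric produces a large effective decay constant from a modest displacement. Numerical benchmarks in that work reopen $f_a\sim10^{14}$--$10^{16}\,$GeV at $H_{\rm inf}=10^{13}\,$GeV, and a slow-roll template describes their tilt. De Angelis and Rubio \cite{DR} tie the metric to the inflaton. They observe that $f_a\sim10^{12}\,$GeV could be reached with sub-Planckian decay constants, although their explicit model has $f_a>M_P$ and leaves post-inflationary amplification open.

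These examples do not show how much geometry can achieve. A rapidly varying metric can cancel the fluctuation at some wavenumbers. A non-diagonal metric, suggested as an extension in Ref.~\cite{Tadepalli}, mixes the axion with other fields and might squeeze it below the usual estimate. Accordingly, the general isocurvature bound of Verner \cite{Verner} contains a free transfer factor, and it gives no constraint if that factor can be made small.

In this work we settle the question for two-derivative scalar theories with an exact PQ symmetry. We prove an inequality between the spectrum and the history of the decay constant that contains no transfer factor. Every diagonal metric saturates it. We then give a hyperbolic spectator model that comes within a factor $1.4$ of the resulting CMB floor. It reaches the classic axion window with no coupling to the inflaton and no large radial oscillations.

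For a single decoupled mode, the saturated relation is an instance of the inverse spectral theory of Krein and de Branges \cite{Krein}. Inverse scattering has been applied to single-field inflation in Refs.~\cite{inverse}. The new step is the inequality for arbitrarily many coupled fields, which needs only one symmetry direction and one measured spectrum.

Section~\ref{sec:problem} fixes the constraint and Sec.~\ref{sec:general} states the general result. Section~\ref{sec:models} presents the benchmarks, Sec.~\ref{sec:post} follows them after inflation, and Sec.~\ref{sec:conclusion} concludes. Appendices~\ref{app:setup}--\ref{app:floor} prove the general result, and App.~\ref{app:cusp} solves the model.

\section{The QCD axion isocurvature constraint}\label{sec:problem}

We take the axion to be all of the DM, with a standard thermal history. In the harmonic regime \cite{GR,Tadepalli},
\begin{equation}
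\Delta_{\mathcal S}^2=\frac{4\Delta_\theta^2}{\theta_i^2},
\qquad
\theta_i\simeq\left(\frac{7.4\times10^{11}\,{\rm GeV}}{f_a}\right)^{7/12}.
\label{eq:abundance}
\end{equation}
Planck limits a flat, uncorrelated spectrum to $\Delta_{\mathcal S}^2<D\equiv0.038A_s\simeq8.0\times10^{-11}$ \cite{Planck}. The estimate $\Delta_\theta=H_{\rm inf}/2\pi f$ then requires $f$ to exceed
\begin{equation}
f_0\equiv\frac{H_{\rm inf}}{\pi\theta_i\sqrt D}
\simeq\frac{0.146\,M_P}{\theta_i}\,\frac{H_{\rm inf}}{10^{13}\,{\rm GeV}},
\label{eq:f0}
\end{equation}
with $M_P=2.435\times10^{18}\,$GeV.

A general model need not give a flat spectrum, and it may move power to scales that are not observed. We therefore impose only
\begin{equation}
\Delta_{\mathcal S}^2(k)\leq D\max\left\{1,(k/k_2)^{2m}\right\}
\quad\text{for }k\geq k_1,
\label{eq:envelope}
\end{equation}
with $m$ a positive integer. For numerical values we use
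\begin{equation}
k_1=3\times10^{-4}\,{\rm Mpc}^{-1},\quad k_2=0.04\,{\rm Mpc}^{-1},
\label{eq:band}
\end{equation}
and $m=12$. Nothing is then required below $k_1$, and the allowed power exceeds unity above $0.11\,{\rm Mpc}^{-1}$. Equation~\eqref{eq:envelope} stands in for a likelihood analysis. The bounds below scale as $D^{-1/2}$ if a different level is preferred.

\section{General PQ field-space and the limit of geometric suppression}\label{sec:general}

Consider $n$ real scalars, which may include the inflaton, with Einstein-frame Lagrangian
\begin{equation}
\mathcal L=\frac{M_P^2}{2}\mathcal R-\frac12G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-V(\phi).
\label{eq:L}
\end{equation}
The metric $G_{IJ}$ is positive definite. The PQ symmetry is generated by a Killing vector $K^I$ with $K^IV_{,I}=0$, normalized to shift the QCD angle by one radian. The effective decay constant is its length on the background,
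\begin{equation}
f^2(t)=G_{IJ}K^IK^J .
\end{equation}
We call the metric \emph{diagonal} if it has the form
\begin{equation}
d\sigma^2=h_{ij}(R)\,dR^idR^j+f^2(R)\,d\theta^2
\label{eq:diagonal}
\end{equation}
with $f>0$ along the trajectory. The metrics of Refs.~\cite{Tadepalli,DR} are of this kind.

Conformal time $\tau$ runs from $-\infty$ to $0$ at the end of inflation. The canonical perturbations $u\in\mathbb R^n$ obey
\begin{equation}
u''+\left[k^2-U(\tau)\right]u=0,
\label{eq:modes}
\end{equation}
where the real symmetric matrix $U$ contains all masses, curvature terms and gravitational mixing (App.~\ref{app:setup}). We work at linear order and make three assumptions.
\begin{enumerate}
\item The background has zero total PQ charge, as in Ref.~\cite{Tadepalli}. Individual fields may rotate.
\item The modes start in the Bunch--Davies vacuum. Precisely, $U$ is bounded and integrable, and $a^2f^2$ is integrable. This holds if masses and $f$ stay bounded in a de Sitter past.
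\item The separate-universe approximation holds after inflation. The final perturbation $\Theta\equiv\theta_i\mathcal S/2$ is then a real linear combination of $u(0)$ and $u'(0)$ with $k$-independent coefficients.
\end{enumerate}
The coefficients are arbitrary, except that a uniform PQ rotation by $\alpha$ must give $\Theta=\alpha$. We write $\Delta_\theta^2(k)$ for the spectrum of this linear combination at every $k$. Sharp turns, heavy fields, resonances and transient instabilities are all allowed.

\paragraph*{Spectral bound.}
For $T>0$, let $\mathcal E_T$ be the set of real, even, entire functions $Q(k)$ of exponential type at most $T$ with $Q(0)=1$. Define
\begin{equation}
\mathcal I(T)=\frac1{2\pi^3}\inf_{Q\in\mathcal E_T}\int_0^\infty\frac{Q^2(k)}{\Delta_\theta^2(k)}\,dk .
\label{eq:I}
\end{equation}
This quantity depends on the spectrum alone. Our main result, proved in App.~\ref{app:proof}, is the following.

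\emph{Under assumptions 1--3, for every $T>0$,}
\begin{equation}
\boxed{\;\int_{-\infty}^{-T}a^2f^2\,d\tau\;\geq\;\mathcal I(T).\;}
\label{eq:main}
\end{equation}
\emph{Equality holds for every $T$ if the metric is diagonal and $\Theta=\delta\theta(0)$.}

The two conditions on $Q$ have a physical origin. Take the perturbation conjugate to $\Theta$, which carries unit PQ charge at $\tau=0$, and evolve it back to $\tau=-T$. Its charge at that time is a function $Q(k)$. Causality makes $Q$ entire of type $T$, and charge conservation gives $Q(0)=1$. The geometry and the potential can only select one member of $\mathcal E_T$.

As a check, take $\Delta_\theta$ constant and $a=1/(H_{\rm inf}|\tau|)$. The minimizer is $\sin(kT)/kT$, so $\mathcal I=1/(4\pi^2\Delta_\theta^2T)$, and equality gives $\Delta_\theta=H_{\rm inf}/2\pi f$.

\paragraph*{Floor on the decay constant.}
Introduce the average
\begin{equation}
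\bar f^{\,2}(T)\equiv H_{\rm inf}^2\,T\int_{-\infty}^{-T}a^2f^2\,d\tau .
\label{eq:fbar}
\end{equation}
For constant $H$, it weights the e-folds before the exit of $k=1/T$ in proportion to $a$, and $\bar f\leq\sup f$. A slowly varying $H$ changes this last inequality only by slow-roll corrections. Appendix~\ref{app:floor} shows that Eqs.~\eqref{eq:envelope} and \eqref{eq:main} imply
\begin{equation}
\bar f^{\,2}(T)\geq f_0^2\left(\frac{T}{T+b}-\frac{2k_1T}{\pi}\right),
\qquad b\equiv\frac m{k_2}.
\label{eq:floorT}
\end{equation}
For $2k_1b<\pi$, the best choice is $T_\ast=\sqrt{\pi b/2k_1}-b$. With $\bar f\equiv\bar f(T_\ast)$,
\begin{equation}
\bar f\geq\eta f_0,\qquad
\eta=1-\sqrt{\frac{2mk_1}{\pi k_2}} .
\label{eq:floor}
\end{equation}
The band \eqref{eq:band} gives $T_\ast\simeq950\,$Mpc and $\eta\simeq0.76$. No metric and no dynamics in this class can lower the required decay constant by more than about a quarter.

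Letting $k_1\to0$ gives a second check. Stationary mixing with any number of fields cannot push a scale-invariant Goldstone spectrum below its unmixed value. The exact two-field solutions \cite{mixing} provide an example: at $\nu_{\rm eff}=1/2$ and mixing strength $\lambda$, the ratio of the two spectra is $\sinh(\pi\lambda)/\pi\lambda\geq1$.

\paragraph*{Consequences.}
In terms of the tensor-to-scalar ratio $r=2H_{\rm inf}^2/(\pi^2M_P^2A_s)$, Eq.~\eqref{eq:floor} reads
\begin{equation}
r\leq0.13\,\theta_i^2\left(\bar f/M_P\right)^2 .
\label{eq:r}
\end{equation}
This is the axion--tensor bound of Ref.~\cite{Verner} with the transfer factor eliminated, at the cost of a factor $\eta^{-2}$.

At $H_{\rm inf}=10^{13}\,$GeV, every model with $f_a>3.2\times10^{13}\,$GeV needs $\bar f>M_P$. For $f_a=10^{16}\,$GeV the floor is about $29M_P$. It remains above $5M_P$ even if $D$ is raised to the full adiabatic power. The benchmarks of Ref.~\cite{Tadepalli} start at $L\sinh(R_i/L)\simeq(0.6\text{--}6)\times10^3M_P$. These values can be reduced, but no change of geometry makes them sub-Planckian.

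What curvature reduces is the distance travelled. Take $d\sigma^2=dR^2+f^2d\theta^2$, with the vacuum at $R=0$ and curvature $-f_{,RR}/f\geq-1/L^2$. Variation of constants gives, for $R>0$,
\begin{equation}
f(R)\leq f_a\cosh(R/L)+Lf_{,R}(0)\sinh(R/L),
\end{equation}
with equality for constant curvature. For given vacuum data, a hyperbolic metric thus reaches the floor over the shortest distance.

\section{Benchmark models and isocurvature spectrum}\label{sec:models}

The disk metric $f=L\sinh(R/L)$ has a point of restored symmetry at a distance of at most $f_a$ from the vacuum. This is dangerous once $f_a\lesssim H_{\rm inf}$. We use the hyperbolic cusp, which has the same curvature and no such point:
\begin{align}
d\sigma^2&=dR^2+f_a^2e^{2R/L}d\theta^2,\label{eq:cusp}\\
V(R)&=m_R^2L^2\ln\cosh(R/L).\label{eq:V}
\end{align}
The metric is the familiar axion--dilaton one. We treat both fields as spectators at constant $H=H_{\rm inf}$, and define
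\begin{equation}
\xi=\frac RL,\qquad\gamma=\frac{m_R^2}{3H^2},\qquad s=\frac{3-\sqrt{9-12\gamma}}2 .
\end{equation}
We take $\gamma<5/12$, so that $\gamma<s<1/2$.

\subsection{Radial evolution and spectrum}

Three properties are derived in App.~\ref{app:cusp}. First, with $N=\ln a$, the radial attractor satisfies
\begin{equation}
-s\leq\frac{d\ln\sinh\xi}{dN}\leq-\gamma .
\label{eq:monotone}
\end{equation}
The field approaches its vacuum exponentially and never overshoots.

Second, $f\propto a^{-\gamma}$ while $\xi\gg1$. Modes that exit during this period have
\begin{equation}
\Delta_\theta(k)=c_\gamma\frac{H}{2\pi f_k},\qquad
c_\gamma=2^{-\gamma}\frac{\Gamma(3/2-\gamma)}{\Gamma(3/2)},
\label{eq:powerlaw}
\end{equation}
where $f_k$ is evaluated at $k=aH$. The tilt is $n_{\rm iso}=1+2\gamma$. This is the standard result for a power-law kinetic function; see, e.g., Ref.~\cite{LVY}.

Third, every mode that exits during inflation, including those that exit as $R$ settles, obeys
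\begin{equation}
\Delta_\theta(k)\leq7\,\frac{H}{2\pi f_k}.
\label{eq:allk}
\end{equation}
The power therefore stays below an envelope proportional to $k^{2s}$, with $2s<1$.

\subsection{Results}

\paragraph*{One slope.}
Set $m_R=H$, so that $\gamma=1/3$, $s\simeq0.38$, $c_\gamma\simeq0.83$ and $n_{\rm iso}=5/3$. Choose the radial position so that $\Delta_{\mathcal S}^2=D$ at $k_p=0.1\,{\rm Mpc}^{-1}$:
\begin{equation}
\xi_p=\ln\left(c_\gamma f_0/f_a\right).
\end{equation}
Any larger displacement also satisfies the CMB limit. The power is below $D$ for all $k<k_p$, and Eq.~\eqref{eq:envelope} holds.

For $f_a\geq7.4\times10^{11}\,$GeV and $H\leq4.6\times10^{13}\,$GeV we have $\xi_p<14.5$. With 50 e-folds remaining after $k_p$ exits, Eq.~\eqref{eq:monotone} gives
\begin{equation}
\xi_{\rm end}\leq\tfrac12e^{\xi_p-50/3}<0.06 .
\label{eq:xiend}
\end{equation}
Inflation ends with $f$ within about six percent of $f_a$. By comparison, the radial field in Ref.~\cite{Tadepalli} ends inflation at up to $10$--$100$ times its vacuum value. The average \eqref{eq:fbar} is
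\begin{equation}
\bar f=\frac{c_\gamma(k_pT_\ast)^\gamma}{\sqrt{1-2\gamma}}\,f_0\simeq6.6f_0 .
\label{eq:fbarmodel}
\end{equation}

\paragraph*{Two slopes.}
To approach the floor, flatten the potential above some $\xi_c\gg1$, so that $V_{,R}=3\gamma_1H^2L$ there with $\gamma_1\ll\gamma$. Let the field cross $\xi_c$ when $k_c=1\,{\rm Mpc}^{-1}$ exits. For CMB modes, Eqs.~\eqref{eq:powerlaw} and \eqref{eq:fbarmodel} hold with $\gamma\to\gamma_1$, up to relative corrections of order $k^2/k_c^2\leq10^{-2}$. For $\gamma_1=0.01$,
\begin{equation}
\bar f\simeq1.05f_0 .
\label{eq:attained}
\end{equation}
The descent is still monotonic, and $\xi_{\rm end}\lesssim0.04$ at $H=10^{13}\,$GeV.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccccc}
\hline
 & & \multicolumn{3}{c}{$\bar f/M_P$} & \\
$f_a$ [GeV] & $\theta_i$ & floor & two slopes & one slope & $\xi_p$\\
\hline
$7.4\times10^{11}$ & 1 & 0.11 & 0.15 & 0.96 & 12.9\\
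$10^{13}$ & 0.22 & 0.51 & 0.70 & 4.4 & 11.8\\
$10^{14}$ & 0.057 & 1.9 & 2.7 & 17 & 10.9\\
$10^{16}$ & 0.0039 & 29 & 39 & 250 & 8.9\\
\hline
\end{tabular}
\caption{The floor \eqref{eq:floor} and the model values \eqref{eq:attained} and \eqref{eq:fbarmodel} at $H_{\rm inf}=10^{13}\,$GeV. The last column refers to the one-slope model.}
\label{tab:bench}
\end{table}

Equations~\eqref{eq:floor} and \eqref{eq:attained} place the optimum over all geometries between $0.76f_0$ and $1.05f_0$. Table~\ref{tab:bench} gives examples. The largest $f_a$ compatible with $\bar f\leq M_P$ is
\begin{equation}
f_a^{\max}=(1.8\text{--}3.2)\times10^{13}\,{\rm GeV}
\left(\frac{10^{13}\,{\rm GeV}}{H_{\rm inf}}\right)^{12/7},
\label{eq:frontier}
\end{equation}
wherever Eq.~\eqref{eq:abundance} applies. The lower value is achieved by the model, and the upper value cannot be exceeded.

\subsection{Spectator condition and range of validity}

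For $L=100H$ and $H=10^{13}\,$GeV, the one-slope model travels at most $15L=1.5\times10^{16}\,$GeV after $k_1$ exits. Its energy fraction, about $\gamma\xi L^2/M_P^2$, is below $10^{-6}$. The classical displacement per e-fold exceeds the quantum step by $2\pi\gamma L/H\simeq200$. For the two-slope model, $L=10^3H$ gives a ratio of about 60 on the flat part and an energy fraction below $10^{-4}$.

In the first row of Tab.~\ref{tab:bench}, the last modes to exit have $\delta\theta\sim H/2\pi f_a\simeq2$. The linear treatment still applies, because the action is exactly quadratic in $\theta$. These modes exert a force of order $H^4/L$ on $R$, which shifts $\xi$ only by $\mathcal O(H^2/L^2)$. The cusp has no point at which $\theta$ is undefined, so the sigma model produces no strings.

For $f_a<H$, this description does require an ultraviolet completion that lies above both $H$ and the highest plasma temperature, and that adds no light strings. The gluon coupling is suppressed by $2\pi f_a/\alpha_s\gtrsim10^{14}\,$GeV, which leaves room for such a completion at $H=10^{13}\,$GeV. We do not construct one.

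\subsection{Exact reconstruction from the spectrum}

For any diagonal metric with conserved $\delta\theta$, differentiating the equality in Eq.~\eqref{eq:main} gives
\begin{equation}
f^2(\tau=-T)=-\frac1{a^2(-T)}\frac{d\mathcal I}{dT}.
\label{eq:inverse}
\end{equation}
Given the expansion history, this replaces the slow-roll template of Ref.~\cite{Tadepalli} by an exact relation valid for any potential. For example, if $\Delta_\theta^2\propto k^{2\gamma}$, rescaling $k$ in Eq.~\eqref{eq:I} gives $\mathcal I\propto T^{2\gamma-1}$ and hence $f\propto a^{-\gamma}$.

Conversely, the spectrum depends on the model only through $a(\tau)f(\tau)$. Any strictly decreasing spectator history can be realized on a cusp of any curvature, by setting $R=L\ln(f/f_a)$ and $V_{,R}=-\ddot R-3H\dot R$. The running therefore measures field-space curvature only once the form of the potential is assumed.

\section{Post-Inflationary Dynamics}\label{sec:post}

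The following are order-of-magnitude checks on the one-slope model with $L=100H_{\rm inf}$. They play no role in the bound \eqref{eq:main}.

After inflation, $R$ oscillates with an amplitude $\xi<0.06$ that falls as $a^{-3/2}$. An axion mode crossing the narrow resonance at $k/a=m_R/2$ acquires a Bogoliubov coefficient of order $\xi\sqrt{m_R/H(t)}$. This starts well below one and decreases in both matter and radiation domination. The resonance never becomes efficient, and superhorizon $\delta\theta$ is conserved.

The kinetic term lets $R$ decay into two axions at the rate $\Gamma=m_R^3/(32\pi L^2)\simeq10^{-6}H_{\rm inf}$. The radial energy fraction starts near $\xi_{\rm end}^2L^2/6M_P^2\lesssim2\times10^{-9}$. It grows by at most $\sqrt{H_{\rm inf}/\Gamma}\sim10^3$ before the decay, so the resulting dark radiation is negligible.

The blue tail also leaves the abundance unchanged. Let $k_Q\lesssim10^7\,{\rm Mpc}^{-1}$ be the horizon scale when the axion starts to oscillate. A mode with $k>k_Q$ has by then lost a factor $k_Q/k$ in amplitude, and its frequency is higher by $k/k_Q$. Its relative contribution to the axion number, per $\ln k$, is about $(k_Q/k)\Delta_\theta^2(k)/\theta_i^2$. Because $2s<1$, the sum is dominated by $k\sim k_Q$ and is below about $10^{-4}$. Long-wavelength radial fluctuations modulate this fraction by $H_{\rm inf}/\pi L$, which adds less than $10^{-6}$ to $\Delta_{\mathcal S}$.

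\section{Conclusion}\label{sec:conclusion}

We have found the limit of symmetry-preserving isocurvature suppression in scalar sigma models. Equation~\eqref{eq:main} holds for every invariant metric and potential and for any number of fields. Diagonal metrics saturate it, so for a given spectrum, mixing with other fields never lowers the required $\bar f$.

A spectator on a hyperbolic cusp comes within a factor $1.4$ of the CMB floor. At $H_{\rm inf}=10^{13}\,$GeV it allows axion DM with $\theta_i=1$ and $\bar f\simeq0.15M_P$, and its radial field has essentially settled by the end of inflation.

For a GUT-scale axion the conclusion is restrictive: $f_a=10^{16}\,$GeV and $\bar f\leq M_P$ imply $r\lesssim2\times10^{-6}$. Observing such an axion together with primordial tensor modes would require either a super-Planckian PQ orbit or physics outside our assumptions. The possibilities include explicit PQ breaking, gauge fields, higher-derivative kinetic terms, excited initial states, nonlinear evolution and a nonstandard relic abundance.

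\appendix

\section{Linear perturbations and the PQ zero mode}\label{app:setup}

In spatially flat gauge, the perturbations of Eq.~\eqref{eq:L} obey \cite{SS}
\begin{equation}
\left(D_t^2+3HD_t+\frac{k^2}{a^2}\right)\delta\phi^I+\mathcal M^I{}_J\,\delta\phi^J=0,
\label{eq:SS}
\end{equation}
where $D_t$ is the covariant derivative along the trajectory and
\begin{align}
\mathcal M_{IJ}={}&\nabla_I\nabla_JV-R_{IABJ}\dot\phi^A\dot\phi^B\nonumber\\
&-\frac1{a^3M_P^2}D_t\!\left(\frac{a^3\dot\phi_I\dot\phi_J}{H}\right).
\label{eq:M}
\end{align}
This matrix is symmetric. Let $u$ be the components of $a\,\delta\phi$ in a parallel-transported orthonormal frame. Then Eq.~\eqref{eq:modes} holds with $U=a''/a-a^2\mathcal M$.

A PQ rotation maps the background to another solution with the same $H(t)$. Hence $K^I$ solves Eq.~\eqref{eq:SS} at $k=0$ with the last term of Eq.~\eqref{eq:M} omitted. That term annihilates $K^J$, because the charge $a^3\dot\phi_JK^J$ vanishes and $K^JD_t(a^3\dot\phi_J)=-a^3K^JV_{,J}=0$. Therefore $u_0\equiv aK$ satisfies
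\begin{equation}
u_0''=Uu_0,\qquad |u_0|=z\equiv af,\qquad\Theta[u_0]=1 .
\label{eq:zero}
\end{equation}
By assumption 2, both $u_0$ and $u_0''$ are square integrable. It follows that $u_0$ and $u_0'$ vanish as $\tau\to-\infty$.

\section{Proof of the spectral bound}\label{app:proof}

\subsection{The solution conjugate to $\Theta$}

Write $W(u,v)=u\cdot v'-u'\cdot v$. If $u$ and $v$ solve Eq.~\eqref{eq:modes} with wavenumbers $k$ and $q$, the symmetry of $U$ gives
\begin{equation}
W(u,v)'=(k^2-q^2)\,u\cdot v .
\label{eq:green}
\end{equation}
By assumption 3, there are fixed real vectors $v(0)$ and $v'(0)$ such that $\Theta[u]=W(u,v)$ at $\tau=0$. Let $v_k(\tau)$ solve Eq.~\eqref{eq:modes} with these final data. Then $\Theta[u]=W(u,v_k)$ at all times, for any solution $u$ of wavenumber $k$.

Since $U$ is integrable, for $k>0$ the limit
\begin{equation}
C_k=\lim_{\tau\to-\infty}\frac{e^{-ik\tau}}{ik}\left(v_k'+ikv_k\right)\in\mathbb C^n
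\label{eq:C}
\end{equation}
exists and is nonzero, and $v_k={\rm Re}(C_ke^{ik\tau})+o(1)$. The $n$ vacuum modes approach $e^{-ik\tau}/\sqrt{2k}$ times the frame vectors. Their values of $\Theta$ are the components of $ikC_k/\sqrt{2k}$. Summing the squares and multiplying by $k^3/2\pi^2$,
\begin{equation}
\Delta_\theta^2(k)=\frac{k^4|C_k|^2}{4\pi^2}.
\label{eq:DeltaC}
\end{equation}

\subsection{A Bessel inequality}

Let $g(\tau)\in\mathbb R^n$ be square integrable with bounded support, and set $\hat g(k)=\int g\cdot v_k\,d\tau$. We claim that
\begin{equation}
\frac2\pi\int_0^\infty\frac{\hat g^2(k)}{|C_k|^2}\,dk\leq\int_{-\infty}^0|g|^2d\tau\equiv\|g\|^2 .
\label{eq:bessel}
\end{equation}

Suppose first that $U=0$ for $\tau<-\Lambda_0$. Then $C_k$ is smooth in $k$, and the asymptotic form of $v_k$ is exact in that region. All the $v_k$ share the same final data, so $W(v_k,v_q)=0$ at $\tau=0$. For $\Lambda>\Lambda_0$, Eq.~\eqref{eq:green} gives
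\begin{align}
\int_{-\Lambda}^0v_k\cdot v_q\,d\tau={}&
{\rm Re}(C_k\cdot\bar C_q)\,\frac{\sin[(k-q)\Lambda]}{2(k-q)}\nonumber\\
&-\frac{{\rm Im}(C_k\cdot\bar C_q)}{2(k-q)}\cos[(k-q)\Lambda]\nonumber\\
&+\frac{{\rm Re}\left[iC_k\cdot C_q\,e^{-i(k+q)\Lambda}\right]}{2(k+q)} .
\end{align}
Integrate this against $h(k)h(q)$, where $h$ is real, smooth and compactly supported in $(0,\infty)$. The coefficient in the second line is smooth, because its numerator vanishes at $k=q$. As $\Lambda\to\infty$, the last two lines drop out by the Riemann--Lebesgue lemma, and the first tends to $\frac\pi2|C_k|^2\delta(k-q)$. Thus $w=\int hv_k\,dk$ satisfies
\begin{equation}
\|w\|^2=\frac\pi2\int h^2|C_k|^2dk .
\end{equation}
Since $\int h\hat g\,dk=\int g\cdot w\,d\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}
\left(\int h\hat g\,dk\right)^2\leq\frac\pi2\|g\|^2\int h^2|C_k|^2dk .
\end{equation}
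Optimizing over $h$ yields Eq.~\eqref{eq:bessel}.

For general $U$, set it to zero before a time $-\Lambda_0$ that precedes the support of $g$. This leaves $\hat g$ unchanged. The truncated $C_k$ converges to Eq.~\eqref{eq:C} as $\Lambda_0\to\infty$, so Fatou's lemma proves the claim.

\subsection{Charge conservation and causality}

Define $Q_k(\tau)=W(u_0,v_k)$. Equations~\eqref{eq:zero} and \eqref{eq:green} give
\begin{equation}
Q_k(0)=1,\qquad Q_k'=-k^2\,u_0\cdot v_k .
\label{eq:charge}
\end{equation}
In particular, $Q_{k=0}(\tau)=1$ at all times. Next, $v_k$ solves
\begin{align}
v_k(\tau)={}&v(0)\cos k\tau+v'(0)\frac{\sin k\tau}k\nonumber\\
&+\int_0^\tau\frac{\sin k(\tau-\sigma)}k\,U(\sigma)v_k(\sigma)\,d\sigma .
\end{align}
Iteration shows that $v_k(-T)$ and $v_k'(-T)$ are even entire functions of $k$. Using $|\sin(k\sigma)/k|\leq|\sigma|e^{|k\sigma|}$, Gr\"onwall's inequality bounds both by a constant times $(1+|k|)e^{T|k|}$. Hence the function $k\mapsto Q_k(-T)$ belongs to $\mathcal E_T$.

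Now take $g=u_0$ on $[-\Lambda,-T]$ and zero elsewhere. By Eq.~\eqref{eq:charge},
\begin{equation}
\hat g(k)=\frac{Q_k(-\Lambda)-Q_k(-T)}{k^2}.
\end{equation}
For each $k>0$, $Q_k(-\Lambda)\to0$ as $\Lambda\to\infty$, because $u_0$ and $u_0'$ vanish while $v_k$ and $v_k'$ stay bounded. Equations~\eqref{eq:DeltaC} and \eqref{eq:bessel}, with Fatou's lemma, give
\begin{equation}
\frac1{2\pi^3}\int_0^\infty\frac{Q_k^2(-T)}{\Delta_\theta^2(k)}\,dk\leq\int_{-\infty}^{-T}z^2d\tau .
\label{eq:final}
\end{equation}
The left side is at least $\mathcal I(T)$. This proves Eq.~\eqref{eq:main}.

\subsection{Equality for diagonal metrics}

For the metric \eqref{eq:diagonal}, the mode $u=z\,\delta\theta$ decouples. We have $U=z''/z$, $v_k(0)=0$ and $v_k'(0)=1/z(0)$. We use two standard facts about the half-line Dirichlet operator $-\partial_\tau^2+U$ \cite{Teschl,Marchenko}.

(a) For integrable $U$, the positive spectrum is absolutely continuous, with measure $2\,dk/(\pi|C_k|^2)$. If there are no eigenvalues at $k^2\leq0$, Eq.~\eqref{eq:bessel} becomes Parseval's equality for all $g\in L^2$. Here there are none. The positive solution $z$ excludes negative eigenvalues. Up to a factor it is also the only square-integrable solution at $k=0$, and it violates the Dirichlet condition.

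(b) There is a locally bounded, $k$-independent kernel $\mathcal K$ such that, for $\sigma>0$,
\begin{equation}
-\frac{\sin k\sigma}{k\,z(0)}=v_k(-\sigma)+\int_0^\sigma\mathcal K(\sigma,\sigma')\,v_k(-\sigma')\,d\sigma' .
\end{equation}

Take any $Q\in\mathcal E_T$ for which the integral in Eq.~\eqref{eq:I} is finite, and set $P(k)=[Q_k(-T)-Q(k)]/k^2$. This function is even, entire and of type at most $T$. It is square integrable against $dk/|C_k|^2$, by Eqs.~\eqref{eq:DeltaC} and \eqref{eq:final}. Since $k|C_k|\to1/z(0)$ at large $k$, we have $kP\in L^2(\mathbb R)$. The Paley--Wiener theorem then gives
\begin{equation}
P(k)=\int_0^Tp(\sigma)\frac{\sin k\sigma}{k}\,d\sigma,\qquad p\in L^2 .
\end{equation}
By (b), $P=\hat g_1$ for some $g_1\in L^2$ supported in $[-T,0]$.

Let $g_0=z$ for $\tau<-T$ and zero elsewhere, so that $\hat g_0=-Q_k(-T)/k^2$. Then $\hat g_0+\hat g_1=-Q/k^2$. The supports of $g_0$ and $g_1$ do not overlap, so (a) gives
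\begin{equation}
\frac1{2\pi^3}\int_0^\infty\frac{Q^2}{\Delta_\theta^2}\,dk=\|g_0\|^2+\|g_1\|^2 .
\end{equation}
Hence $\mathcal I(T)\geq\|g_0\|^2$, and equality in Eq.~\eqref{eq:main} follows.

\section{From the CMB band to the floor}\label{app:floor}

The function
\begin{equation}
B(k)=\left[\frac{\sin(k/k_2)}{k/k_2}\right]^m
\end{equation}
has type $b=m/k_2$, with $B(0)=1$ and $B^2\leq\min\{1,(k_2/k)^{2m}\}$. Equation~\eqref{eq:envelope} therefore implies $\Delta_\theta^{-2}\geq4B^2/(\theta_i^2D)$ for $k\geq k_1$.

Take $Q\in\mathcal E_T$ with a finite integral in Eq.~\eqref{eq:I}. Then $E=QB$ is square integrable and has type at most $T'=T+b$. By the Paley--Wiener theorem, it is the Fourier transform of a function supported in $[-T',T']$. The Cauchy--Schwarz inequality and Plancherel's theorem give, for real $k$,
\begin{equation}
E^2(k)\leq\frac{2T'}\pi J,\qquad J\equiv\int_0^\infty E^2dk .
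\end{equation}
Setting $k=0$ gives $J\geq\pi/2T'$. The same inequality limits the part of $J$ that can lie below $k_1$. For $2k_1T'<\pi$,
\begin{equation}
\int_{k_1}^\infty E^2dk\geq J\left(1-\frac{2k_1T'}\pi\right)\geq\frac\pi{2T'}-k_1 .
\end{equation}
It follows that
\begin{equation}
\mathcal I(T)\geq\frac1{\pi^2\theta_i^2D}\left(\frac1{T'}-\frac{2k_1}\pi\right),
\end{equation}
which holds trivially for $2k_1T'\geq\pi$ as well. Multiplying by $H_{\rm inf}^2T$ gives Eq.~\eqref{eq:floorT}. The bracket there equals $(1-b/T')(1-2k_1T'/\pi)$. Its maximum is $(1-\sqrt{2k_1b/\pi})^2$, at $T'=\sqrt{\pi b/2k_1}$. This proves Eq.~\eqref{eq:floor}.

\section{Evolution on the hyperbolic cusp}\label{app:cusp}

\paragraph{Background.}
With a subscript $N$ denoting $d/dN$, the radial equation is
\begin{equation}
\xi_{NN}+3\xi_N+3\gamma\tanh\xi=0 .
\end{equation}
Define $y_+=\xi_N+s\tanh\xi$ and $y_-=\xi_N+\gamma\tanh\xi$. Using $s^2=3(s-\gamma)$,
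\begin{align}
(y_+)_N&=-(3-s\,{\rm sech}^2\xi)\,y_++s^2\tanh^3\xi,\\
(y_-)_N&=-(3-\gamma\,{\rm sech}^2\xi)\,y_--\gamma^2{\rm sech}^2\xi\tanh\xi .
\end{align}
The attractor starts at large $\xi$ with $y_-\to0$ and $y_+\to s-\gamma>0$. While $\xi>0$, the signs of the source terms preserve $y_-\leq0\leq y_+$. This is Eq.~\eqref{eq:monotone}, whose lower bound in turn keeps $\xi$ positive.

\paragraph{Spectrum.}
For $z=af_ae^\xi$,
\begin{equation}
\frac{z'}z=aH(1+\xi_N),\quad
U=(aH)^2\left(2+\xi_N^2-3\gamma\tanh\xi\right).
\label{eq:Ucusp}
\end{equation}
At large $\xi$, $U=(aH)^2(\nu^2-1/4)$ with $\nu=3/2-\gamma$, up to terms of relative order $e^{-2\xi}$. With $x=k/aH$, the vacuum mode is $u=\sqrt{\pi x/4k}\,H_\nu^{(1)}(x)$, up to a phase. Its small-$x$ limit gives Eq.~\eqref{eq:powerlaw}. Since $af^2$ grows at least as fast as $a^{1-2s}$, the equation $(z^2\delta\theta')'=-k^2z^2\delta\theta$ shows that $\delta\theta$ subsequently changes only by a relative amount $\mathcal O(x^2)$.

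\paragraph{Bound on all scales.}
Equations~\eqref{eq:monotone} and \eqref{eq:Ucusp}, with $s^2\leq3\gamma<2$, give
\begin{equation}
0<z'/z\leq aH,\qquad0\leq U\leq2(aH)^2 .
\label{eq:Ubounds}
\end{equation}
The quantity $X=|u|^2+|u'|^2/k^2$ starts at $1/k$ and obeys $X'\leq UX/k$. Hence $X\leq e^{2/x}/k$. The quantity $Y=|\delta\theta|^2+|\delta\theta'|^2/k^2$ satisfies
\begin{equation}
Y\leq\left(1+\frac1x\right)^2\frac X{z^2},\qquad
Y'=-\frac{4z'}{k^2z}|\delta\theta'|^2\leq0 .
\end{equation}
Evaluate the first relation at $x=2$, where $f\geq f_k$. Then $\Delta_\theta^2\leq18e\,(H/2\pi f_k)^2$. Since $18e<49$, Eq.~\eqref{eq:allk} follows.

\paragraph{Two slopes.}
Before the crossing, $\xi_N=-\gamma_1$. Afterwards $y_+\geq0$ and $\xi_N\leq0$ are preserved, so Eqs.~\eqref{eq:Ubounds} and \eqref{eq:allk} still hold and there is no overshoot. While $\xi\gg1$,
\begin{equation}
\xi_N=-\gamma+(\gamma-\gamma_1)e^{-3(N-N_c)} .
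\end{equation}
The field thus joins the one-slope attractor with a delay of less than one third of an e-fold.

\end{document}
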